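\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\ex{\mathrm{ex}}
\def\F{\mathcal{F}}

\begin{document}
\title{On the girth of extremal graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ have the largest number of edges among all $n$-vertex graphs with no cycle of length at most $k$.
In 1992, Garnick and Nieuwejaar asked whether $G$ must have girth exactly $k+1$ once $n\geq ck$, for some absolute constant $c$.
We answer this in the negative, with counterexamples on $\Omega(k^2/\log^2k)$ vertices.
On the other hand, we prove that the girth is $k+O(1/\varepsilon)$ for $n\geq k^{2+\varepsilon}$, and that it is exactly $k+1$ for $n\geq 128^k$.
The last conclusion was previously known only for $n\geq k^{\Omega(k)}$.
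\end{abstract}

\section{Introduction}
For an integer $k\geq 3$, let $\F_k=\{C_3,C_4,\dots,C_k\}$.
The {\it Tur\'an number} $\ex(n,\F_k)$ is the largest size of an $n$-vertex graph of girth at least $k+1$, and a graph attaining it is called {\it $(n,k)$-extremal}.
We always assume that $n\geq k+1$, and all logarithms are to base two.
Even the order of magnitude of $\ex(n,\F_k)$ is unknown for most $k$ (see \cite{FS}), so the structure of extremal graphs has to be deduced from their extremality alone.

A basic structural question is whether an $(n,k)$-extremal graph has to contain $C_{k+1}$, the shortest cycle that it is allowed to contain.
Equivalently, one asks whether
\begin{equation}\label{equ:strict}
\ex(n,\F_k)>\ex(n,\F_{k+1}).
\end{equation}
For $k=3$ this follows from Mantel's theorem.
Garnick and Nieuwejaar \cite{GN} proved it for $k=4$ and $n\geq 7$, and raised the following problem (see also \cite{LW}).

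\begin{prob}[Garnick--Nieuwejaar \cite{GN}]\label{prob:GN}
Is there a constant $c$ such that for all $k\geq 5$ and $n\geq ck$, every $(n,k)$-extremal graph has girth $k+1$?
\end{prob}

Let $n_0(k)$ be the least integer such that \eqref{equ:strict} holds for all $n\geq n_0(k)$, so that the problem asks whether $n_0(k)=O(k)$.
Lazebnik and Wang \cite{LW} showed that for $k\geq 12$,
$$2k+2<n_0(k)\leq 2^{a^2+a+1}k^a, \quad\mbox{where } a=k-3-\lfloor (k-2)/4\rfloor.$$
The upper bound was lowered to about $2(k-2)^{k-3}$ by Balbuena and Garc\'ia-V\'azquez \cite{BG},
and then to $(k/2)^{k-O(1)}$ by Abajo, Balbuena and Di\'anez \cite{ABD}.
We are not aware of any later improvement, or of any superlinear lower bound.

Weaker conclusions have been studied as well.
It was shown in \cite{BG} that the girth is at most $k+2$ beyond a threshold which again has the form $(k/2)^{k-O(1)}$.
Balbuena, Cera, Di\'anez and Garc\'ia-V\'azquez \cite{BCDG} proved that it is at most $2k-5$ whenever $k\geq 7$ and $n\geq 2k-3$.

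Our first result shows that extremal graphs of larger girth are common until $n$ is almost quadratic in $k$.

\begin{thm}\label{thm:lower}
Let $k\geq 3$ and $N$ be integers with $2k\leq N\leq 10^{-6}k^2/\log^2k$.
Then for at least half of the integers $n\in(N,2N]$, there is an $(n,k)$-extremal graph of girth at least
$$k+1+\frac{10^{-4}\,k^2}{N\log (N/k)}.$$
\end{thm}

Our second result brings the upper bound on $n_0(k)$ down from $k^{\Theta(k)}$ to a single exponential.

\begin{thm}\label{thm:exact}
For all $k\geq 3$ and $n\geq 128^k$, every $(n,k)$-extremal graph has girth exactly $k+1$.
\end{thm}

The next theorem covers the range in between.
Part (a) replaces the superexponential threshold of \cite{BG} by a polynomial one.
Part (c) shows that the gain over $k$ in Theorem~\ref{thm:lower} is best possible up to a factor $O(\log (N/k))$.

\begin{thm}\label{thm:upper}
Let $k$ be sufficiently large, and let $g$ be the girth of an $(n,k)$-extremal graph.
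\begin{itemize}
\item[(a)] If $n\geq k^6$, then $g\leq k+2$.
\item[(b)] If $0<\varepsilon\leq 1$ and $n\geq k^{2+\varepsilon}$, then $g\leq k+56/\varepsilon$.
\item[(c)] For every $n$, we have $g\leq k+21k^2/n+130\log k$.
\end{itemize}
\end{thm}

The first two theorems have the following consequence.

\begin{corollary}\label{coro}
For every $c>0$ there is $\delta>0$ such that for all large $k$, some $(n,k)$-extremal graph with $n\geq ck$ has girth at least $(1+\delta)k$.
Thus the answer to Problem~\ref{prob:GN} is negative. Moreover,
$$\Omega(k^2/\log^2k)\leq n_0(k)\leq 128^k.$$
\end{corollary}

The proof of Theorem~\ref{thm:exact} shows that one spare unit of girth allows us to remove exponentially many vertices at a cost of only two edges each, however large the degrees are.
We then build a new graph on the removed vertices.
The first step is related to the excision of a tree from a cubic graph, as described by Biggs \cite{Biggs}.
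The technique of trading the edges near one vertex of an extremal graph for a denser graph of smaller girth was used by Ma and Yang \cite{MY} for girth five.

All the proofs are given in Section~2.
In Section~3 we discuss the gap that remains in Corollary~\ref{coro}.

\section{The proofs of Theorems~\ref{thm:lower}, \ref{thm:exact}, \ref{thm:upper} and Corollary~\ref{coro}}

We use two published results.
Erd\H{o}s and Sachs \cite{ES} proved that for all integers $d,g\geq 3$, there is a $d$-regular graph of girth at least $g$ whose number of vertices is at most
\begin{equation}\label{equ:ES}
4\sum_{i=1}^{g-2}(d-1)^i<\frac{4(d-1)^{g-1}}{d-2}.
\end{equation}
Bollob\'as and Szemer\'edi \cite{BS} proved that for $n\geq 4$ and $x\geq 2$, every graph with $n$ vertices and $n+x$ edges has girth at most
\begin{equation}\label{equ:BS}
\frac{2(n+x)}{3x}\left(\log x+\log\log x+4\right)\leq \frac{4(n+x)\log x}{x}.
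\end{equation}

For fixed $k$, write $x(n)=\ex(n,\F_k)-n$.
The cycle $C_{k+1}$ and the addition of pendant vertices show that $x(n)$ is non-negative and non-decreasing for $n\geq k+1$.
In particular, every $(n,k)$-extremal graph contains a cycle.
Its diameter is at most $k-1$, since two vertices at a larger distance could be joined by an edge.
Hence it is connected and has girth at most $2k-1$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Let $\lambda=N/k$ and $M=160\lambda\log\lambda$.
Since $2\leq \lambda\leq k$, we have $M\geq 320$ and
$$18M^2\leq 460800\cdot\frac{N^2\log^2k}{k^2}\leq N.$$
We claim that $x(2N)<M$.
Otherwise there is a graph of girth at least $k+1$ with $2N$ vertices and exactly $2N+\lceil M\rceil\leq 4N$ edges.
Note that $\log M\leq 8+2\log\lambda\leq 10\log\lambda$, and that $(\log y)/y$ is decreasing for $y\geq 3$.
So by \eqref{equ:BS}, the girth of this graph is at most $16N(\log M)/M\leq k$, a contradiction.

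Let $L=\lfloor N/(2M)\rfloor$. Then
$$L\geq 8M,\qquad L\geq N/(4M)\qquad\mbox{and}\qquad N-L\geq k+1.$$
By the claim, fewer than $M$ integers $i\in(k+1,2N]$ satisfy $x(i)>x(i-1)$.
Each of them lies in $(n-L,n]$ for only $L$ values of $n$.
As $LM\leq N/2$, at least half of the integers $n\in(N,2N]$ satisfy $x(n-L)=x(n)$.
Fix such an $n$, and denote this common value by $x$.

Let $G$ be an $(n-L,k)$-extremal graph, and repeatedly delete its vertices of degree one.
What remains is either a cycle or a subdivision of a multigraph of minimum degree at least three, possibly with loops.
This multigraph has $x$ more edges than vertices, so it has at most $3x$ edges.
In both cases $G$ has at most $3x+1\leq 4M$ edge-disjoint paths or cycles, which we call threads, such that every cycle of $G$ is a union of threads.

Put $\eta=L/(8N)$.
Subdivide edges of $G$ so that each thread of length $\ell$ gets length $\lceil(1+\eta)\ell\rceil$.
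Since $e(G)\leq 4N$, the number of new vertices is at most
$$\eta\cdot e(G)+4M\leq L/2+L/2=L.$$
Now add pendant vertices until there are exactly $n$ vertices.
Neither operation changes the difference between the numbers of edges and vertices, so the resulting graph has $n+x=\ex(n,\F_k)$ edges.
Its girth is at least
$$(1+\eta)(k+1)\geq k+1+\frac{k}{32M}=k+1+\frac{k^2}{5120\,N\log(N/k)},$$
so it is the required extremal graph.
\end{proof}

For the other two theorems we need three lemmas.
Call a set $F\subseteq E(G)$ {\it contractible} if every cycle of $G$ has at least $k+1$ edges outside $F$.
Subsets of contractible sets are contractible.

\begin{lemma}\label{lem:contract}
If $F$ is contractible in $G$, then the graph $G/F$ obtained by contracting $F$ is simple, has girth at least $k+1$, and has $v(G)-|F|$ vertices and $e(G)-|F|$ edges.
If in addition $G$ is $(n,k)$-extremal, then $|F|<k$.
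\end{lemma}

\begin{proof}
The edges of $F$ form a forest, so the multigraph $G/F$ has the stated numbers of vertices and edges.
Any cycle of $G/F$, including a loop or a pair of parallel edges, extends to a cycle of $G$ by inserting paths of this forest.
So it has length at least $k+1$.

If $|F|\geq k$, contract exactly $k$ edges of $F$, and then attach at one vertex a copy of $C_{k+1}$ with $k$ new vertices.
The result has $v(G)$ vertices, $e(G)+1$ edges and girth $k+1$, so $G$ is not extremal.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $G$ have girth at least $g$, and let $T\subseteq G$ be a tree of diameter at most $g/2$.
Let $R$ and $F$ be disjoint subsets of $E(T)$ such that every path in $T-R$ has at most $j$ edges of $F$.
Then every cycle of $G-R$ has at least $g-j$ edges outside $F$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $G-R$.
The vertices and edges common to $C$ and $T$ form $s$ vertex-disjoint paths of $T-R$, some of which may be single vertices.
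If $s\leq 1$, then $C$ has at most $j$ edges of $F$ and we are done.

If $s\geq 2$, then the other edges of $C$ form $s$ paths.
Each has two distinct ends in $T$, and has no edge or inner vertex in $T$.
Together with the path of $T$ between its ends it forms a cycle, so its length is at least $g/2$.
Hence $C$ has at least $g$ edges outside $T$.
\end{proof}

The last lemma is the walk count of Alon, Hoory and Linial \cite{AHL}, in the form that we need.

\begin{lemma}\label{lem:growth}
Let $1\leq s\leq r$ be integers, and let $G$ have average degree at least $d\geq 2$ and girth greater than $2r$.
Then $G$ contains a rooted tree in which every leaf has depth $r$ and at least $(d-1)^s$ vertices have depth $s$.
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most one does not decrease the average degree.
So we may assume that $G$ has minimum degree at least two and, after increasing $d$, that its average degree is exactly $d$.
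Let $m=e(G)$.

Form a walk of length $s$ by starting with a uniformly random directed edge, and at each later step choosing uniformly among the edges other than the one just used.
By induction, each of the $s$ directed edges of the walk is uniformly distributed.
So the entropy of the walk is
$$\log (2m)+(s-1)\sum_{u\in V(G)}\frac{\deg u}{2m}\log(\deg u-1)\geq \log(2m)+(s-1)\log(d-1),$$
where we used the convexity of $y\log(y-1)$ for $y\geq 2$.
There are therefore at least $2m(d-1)^{s-1}\geq v(G)(d-1)^s$ such walks, and at least $(d-1)^s$ of them start at the same vertex $v$.
As the girth exceeds $2r$, the paths of length at most $r$ starting at $v$ form a tree, and these walks end at distinct vertices of depth $s$.
By the minimum degree condition, every leaf of this tree has depth $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
Let $n\geq 128^k$, and suppose that an $(n,k)$-extremal graph $G$ has girth at least $k+2$.
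By \eqref{equ:ES}, there is a $128$-regular graph of girth at least $k+1$ on fewer than $4\cdot 127^k/126<n/31$ vertices.
Disjoint copies of it can cover more than $30n/31$ out of $n$ vertices.
So the average degree of $G$ is greater than $128\cdot 30/31>123$.

We first treat the case $k\leq 124$, in which some vertex $u$ has $k$ neighbors $u_1,\dots,u_k$.
This situation is covered by a result of Lazebnik and Wang \cite{LW}, and we include the short argument.
Replace the star $S$ formed by the $k$ edges $uu_i$ with the cycle $Z=uu_1u_2\cdots u_ku$.
As $G$ is triangle-free, this gains one edge.
Any new cycle other than $Z$ contains an edge of $Z$, and also a path in $G-E(S)$ which joins two distinct vertices of $S$ and has no inner vertex in $S$.
This path forms a cycle of $G$ with at most two edges of $S$, so it has length at least $k$.
Thus the new graph has girth $k+1$, contrary to the extremality of $G$.

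Now let $k\geq 125$.
By \eqref{equ:ES}, there is a $4$-regular graph $H$ of girth at least $k+1$ with $h<2\cdot 3^k$ vertices.
Let $r=\lfloor (k+2)/4\rfloor$, and let $T\subseteq G$ be the tree given by Lemma~\ref{lem:growth} with $s=r-1\geq (k-5)/4$.
The number of vertices of depth $r-1$ in $T$ is at least
$$121^{(k-5)/4}>3.3^{k-5}>2\cdot 3^k>h,$$
where the middle inequality holds because $1.1^{120}>486$.
Choose $h$ of these vertices, say $w_1,\dots,w_h$.
Let $R$ consist of the $h$ edges joining the vertices $w_i$ to their parents, and let $F$ consist of one edge from each $w_i$ to a child.

The component of $T-R$ containing $w_i$ consists of $w_i$ and its children.
So every path in $T-R$ has at most one edge of $F$.
Also, the diameter of $T$ is at most $2r\leq (k+2)/2$.
Lemma~\ref{lem:tree}, with $g=k+2$ and $j=1$, shows that $F$ is contractible in $G-R$.
By Lemma~\ref{lem:contract}, the graph $G'=(G-R)/F$ has girth at least $k+1$, and
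$$v(G')=n-h,\qquad e(G')=e(G)-2h.$$
Take the disjoint union of $G'$ and $H$, and add one edge between them.
This edge lies in no cycle.
We obtain an $n$-vertex graph of girth at least $k+1$ with
$$(e(G)-2h)+2h+1=e(G)+1$$
edges. This contradiction finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $G$ be an $(n,k)$-extremal graph of girth $g$.

We start with (a), so let $n\geq k^6$.
All $o(1)$ terms below tend to zero as $k\to\infty$, uniformly in $n$.
Put $b=\lceil 4.5\log k\rceil$ and $\ell=\lceil (k+1)/b\rceil$.
By \eqref{equ:ES}, there is a cubic graph of girth at least $b$ with $p\leq 4k^{4.5}$ vertices.
Replacing each of its edges by a path of length $\ell$ gives a graph of girth at least $k+1$ with $n_1=(3\ell-1)p/2=O(k^{5.5})$ vertices and $n_1+p/2$ edges.
Taking disjoint copies and adding pendant vertices, we get $x(n)\geq \lfloor n/n_1\rfloor\, p/2$.
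So the average degree $d$ of $G$ satisfies
$$d\geq 2+(1-o(1))\frac{p}{n_1}=2+(3-o(1))\frac{\log k}{k}.$$
Let $r=\lceil k/4\rceil$. Since $\frac34\log e>1$, for large $k$ we have
$$(d-1)^r\geq e^{(3/4-o(1))\log k}>k.$$
By Lemma~\ref{lem:growth}, $G$ contains a tree $T$ of diameter at most $2r\leq (k+3)/2$ with at least $k$ leaves.
Let $F$ consist of $k$ pendant edges of $T$, so that every path in $T$ has at most two edges of $F$.
If $g\geq k+3$, then $F$ is contractible by Lemma~\ref{lem:tree}, applied with $R=\emptyset$ and $j=2$.
This contradicts Lemma~\ref{lem:contract}, and (a) follows.

For (b) and (c) we may now assume that $n<k^6$.
We claim that $g\leq k+7t$ for every positive integer $t$ with
\begin{equation}\label{equ:t}
n^2\left(\frac{ek^2}{2tn}\right)^t<1.
\end{equation}
Suppose that \eqref{equ:t} holds and $g>k+7t$.
As $g\leq 2k-1$, we have $t\leq k/7$.
A path of length at most $k/2$ in $G$ is determined by its ends, so there are at most $n^2$ such paths.
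Let $F$ be a uniformly random set of $k$ edges of $G$.
Since $e(G)\geq n$, the probability that a given such path has at least $t$ edges of $F$ is at most
$$\binom{\lfloor k/2\rfloor}{t}\left(\frac kn\right)^t\leq\left(\frac{ek^2}{2tn}\right)^t.$$
By \eqref{equ:t}, we can fix $F$ so that this happens for none of these paths.

Every cycle of $G$ has $k+1+3t$ consecutive edges.
For $k\geq 35$ we have $k+1+3t\leq 3\lfloor k/2\rfloor$, so these edges split into three paths of length at most $k/2$.
Hence at least $k+1$ of them lie outside $F$.
So $F$ is contractible, which contradicts Lemma~\ref{lem:contract} and proves the claim.

In (b) we have $k^2/n\leq n^{-\varepsilon/3}$, so \eqref{equ:t} holds for $t=\lceil 7/\varepsilon\rceil\leq 8/\varepsilon$.
For (c), take $t=\lceil 3k^2/n+18\log k\rceil$.
Then the left side of \eqref{equ:t} is at most $n^22^{-t}\leq n^2k^{-18}<1$, and $7t\leq 21k^2/n+130\log k$.
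\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{coro}]
We may assume that $c\geq 2$ is an integer.
For large $k$, Theorem~\ref{thm:lower} applies with $N=ck$ and gives the first assertion with $\delta=10^{-4}/(c\log c)$.
It also applies with $N=\lfloor 10^{-6}k^2/\log^2k\rfloor$, and shows that $n_0(k)>N$.
The upper bound on $n_0(k)$ is Theorem~\ref{thm:exact}.
\end{proof}

\section{A remark}
Our results settle Problem~\ref{prob:GN}, but they do not determine the growth of $n_0(k)$.
For large $k$ and $k^6\leq n<128^k$, we know only that the girth is $k+1$ or $k+2$.
The base $128$ has not been optimized.
However, the proof of Theorem~\ref{thm:exact} cannot give a subexponential bound, because the $4$-regular graph $H$ alone has at least $3^{\lfloor k/2\rfloor}$ vertices.

Any exception to \eqref{equ:strict} is nevertheless quite restricted.
Let $G$ be an $(n,k)$-extremal graph of girth at least $k+2$, and put $\rho=\lceil (k+1)/2\rceil$.
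Let $F$ be a maximal set of edges in which the ends of different edges are at distance at least $\rho$.
A cycle with at most one edge of $F$ has at least $k+1$ other edges.
A cycle with two or more edges of $F$ has at least $2\rho\geq k+1$ other edges.
So $F$ is contractible, and $|F|<k$ by Lemma~\ref{lem:contract}.
By maximality, every vertex is within distance $\rho$ of an end of an edge of $F$.
Hence $G$ is covered by fewer than $2k$ balls of radius $\rho$.

If $G$ is $d$-regular with $d\geq 3$, it follows that $n\leq 6k(d-1)^{\rho}$.
The Moore bound gives $n\geq (d-1)^{\rho-1}$, so the order of $G$ is within a factor $6kd$ of that bound.
It would be interesting to decide whether $n_0(k)$ is bounded by a polynomial in $k$.

\end{document}
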